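\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A Short Proof for Codes Over Absorption Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Ye and Elishco that,
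for every fixed $q\ge3$, one absorption error in a $q$-ary sequence of length
$n$ can be corrected with $\log_q(n)+12\log_q\log_q(n)+O(1)$ redundant
symbols. The proof also lowers the coefficient $12$ to $1$. The code uses one
weighted Varshamov--Tenengolts syndrome and a few counters of constant size.
Its correctness comes from a sign argument on prefix sums, with no approximate
localization of the error and no inner code.

We also give brief proofs of the accompanying results: codes for $t$
absorptions with redundancy $(4t-1)\log_q(n)+o(\log_q(n))$, the lower bound
$\log_q(n)-O(1)$, and polynomial-time encoding and decoding.
\end{abstract}

\section{Introduction}

Nano-machines inside a living organism may communicate through its nerve
cells, representing symbols by amounts of neurotransmitter. When a stimulus is
too weak to make the cell fire, the symbol is lost and the next release is
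larger than intended. Ye and Elishco \cite{YE} modeled this effect by the
\emph{absorption channel}. Over the alphabet $\{0,1,\ldots,q-1\}$, an
absorption either replaces two adjacent symbols $a,b$ by
$a\oplus b=\min\{a+b,q-1\}$ or removes the last symbol of the sequence.

Their main theorem \cite[Theorem IV.9]{YE} provides, for every fixed $q\ge3$,
a single-absorption correcting code with redundancy
$\log_q(n)+12\log_q\log_q(n)+O(1)$. Its proof has three stages. A basic code
is assembled from Tenengolts' deletion code, two further
Varshamov--Tenengolts (VT) syndromes, symbol counts and an inversion count.
Next, a syndrome on the distances between markers $0011$ confines the error to
a window of length $O(\log^2 n)$. Finally, the basic code is applied to two
overlapping families of blocks.

Better bounds have since been found. Nguyen, Cai, Quek and Immink \cite{NCQI}
reduced the redundancy, reaching $\log_3(n)+5.43$ for
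$q=3$.\footnote{We rely on the abstract of \cite{NCQI} and do not compare
proofs with that paper.} Sun, Lu, Zhang and Ge \cite{SLZG} reached
$\log_q(n)+O(1)$ for all $q$ by correcting an arbitrary replacement of two
adjacent symbols by one. They first add three kinds of sum constraints to a
binary deletion code and then pass to larger alphabets. The same bound follows
from the substring-edit codes of Ye and Ge \cite[Theorem VI.1]{YG}. Ye, Sun
and Ge \cite{YSG} also handle two-for-one replacements. They pass to
accumulative differential sequences and combine a weighted sum with power sums
that separate multisets of bounded size.

Our aim is a simpler proof of the theorem of \cite{YE}; we do not match the
$O(1)$ term of these later works. Treating an absorption as an arbitrary
replacement discards a useful property. Let every symbol weigh its own value,
except for $q-1$, which is made very heavy. Then merging two light symbols
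\emph{never decreases the weight}. As a result, the prefix sums of two
competing codewords differ in only one direction, and one syndrome forces the
two codewords to coincide. This settles the position and the order of the
merged symbols at once, whether or not their sum saturates. Every other
absorption just deletes a symbol next to a heavy one (or at the end), and the
same syndrome together with a parity bit corrects it.

The closest earlier technique is the weighted VT sketch of Gabrys, Guruswami,
Ribeiro and Wu \cite[Section 3]{GGRW} for a single edit. From them we take the
logarithmic gap between weights and its use to control the average weight of a
substring. The symbol counts modulo $4$ come from \cite{YE}, and monotonicity
arguments for VT syndromes go back to Levenshtein \cite{Lev}. What we add is a
choice of weights under which one such argument covers all merges of light
symbols, and the parity bit for the remaining case.

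Section~\ref{sec:pre} fixes notation. Section~\ref{sec:single} contains the
whole proof of the main theorem. The accompanying results of \cite{YE} are
then obtained by known methods: multiple errors in
Section~\ref{sec:multiple}, the lower bound in Section~\ref{sec:opt}, and
encoders and decoders in the Appendix. Section~\ref{sec:conc} gives closing
remarks.

\section{Preliminary}\label{sec:pre}

The alphabet size $q\ge3$ and the number of errors $t$ are fixed, and implied
constants may depend on them. Write $\Sigma_q=\{0,\ldots,q-1\}$ and
$[i,j]=\{i,\ldots,j\}$, and let $\tau=q-1$ be the largest symbol. A sequence
$\bx=x_1\cdots x_n$ has length $|\bx|=n$, and its \emph{substrings} are the
sequences $\bx_{[i,j]}=x_i\cdots x_j$. We write $a^\ell$ for $\ell$ copies of
the symbol $a$.

It is convenient to imagine a symbol $\tau$ after the end of every sequence,
so that $x_{|\bx|+1}=\tau$. Since $a\oplus\tau=\tau$, the loss of the last
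symbol then needs no separate treatment.

\begin{definition}
A sequence $\by\in\Sigma_q^{n-1}$ is obtained from $\bx\in\Sigma_q^n$ by an
\emph{absorption at position} $i\in[1,n]$ if
\[
y_1\cdots y_n=x_1\cdots x_{i-1}\,(x_i\oplus x_{i+1})\,x_{i+2}\cdots x_{n+1}.
\]
For $t<n$, let $\cB_t(\bx)$ be the set of outcomes of $t$ successive
absorptions. A nonempty set $\cC\subseteq\Sigma_q^n$ is a \emph{$t$-absorption
correcting code} if the sets $\cB_t(\bx)$, $\bx\in\cC$, are pairwise disjoint.
Its \emph{redundancy} is $n-\log_q|\cC|$.
\end{definition}

As $\oplus$ is associative, $\by\in\cB_t(\bx)$ holds exactly when some prefix
of $\bx$ can be cut into $n-t$ nonempty substrings whose $\oplus$-sums are
$y_1,\ldots,y_{n-t}$. This is the model of \cite{YE}. Among sequences of
length at most $n$, there are at most $n$ ways to perform an absorption and at
most $q^2n$ ways to undo one.

\section{Codes over non-binary alphabets}

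\subsection{A construction with one syndrome}\label{sec:single}

Let $n\ge2$, $L=\lceil q\ln(2n)\rceil$ and $K=2qL$. Define the weights
\[
w(a)=a\quad(0\le a<\tau),\qquad w(\tau)=K,
\]
and let $w(\bz)=\sum_{k=1}^{|\bz|}w(z_k)$. If $\by$ is obtained from $\bx$ by
an absorption at position $i$, we call
\[
d=w(\bx)-w(\by)=w(x_i)+w(x_{i+1})-w(x_i\oplus x_{i+1})
\]
the \emph{loss} of the absorption.

\begin{observation}\label{obs:loss}
There are two possibilities.
\begin{itemize}
\item If neither $x_i$ nor $x_{i+1}$ is $\tau$, then $d=0$ when
$x_i+x_{i+1}<\tau$, and $d=x_i+x_{i+1}-K$ otherwise. Hence $-K<d\le0$.
\item If $x_ix_{i+1}\in\{a\tau,\tau a\}$ for some $a\in\Sigma_q$, then the
absorption deletes this $a$, and $d=w(a)$.
\end{itemize}
\end{observation}

Let $\cR_n$ be the set of sequences in $\Sigma_q^n$ in which every substring
of length $L$ contains $\tau$.

\begin{lemma}\label{lem:dense}
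We have $|\cR_n|\ge q^n/2$. Moreover, if a substring $\bz$ of a sequence in
$\cR_n$ contains $\tau$, then $w(\bz)>q|\bz|$.
\end{lemma}
\begin{IEEEproof}
A uniformly random sequence lies outside $\cR_n$ with probability at most
$n(1-1/q)^L\le ne^{-L/q}\le1/2$. If $\tau$ occurs $r\ge1$ times in $\bz$, then
$|\bz|\le r+(r+1)(L-1)<2rL$, while $w(\bz)\ge rK=2qrL$.
\end{IEEEproof}

For a sequence $\bx$ and $0\le k\le|\bx|+1$, let
$S_k(\bx)=w(x_1)+\cdots+w(x_k)$. The syndrome of $\bx\in\Sigma_q^n$ is
\begin{equation}\label{eq:F}
F(\bx)=\sum_{k=1}^{n}S_k(\bx)=\sum_{k=1}^{n}(n+1-k)\,w(x_k).
\end{equation}
Let $N_a(\bx)$ count the occurrences of $a$ in $\bx$. For $0<a<\tau$, let
$M_a(\bx)$ be the total length of those maximal runs of $a$ that directly
follow a $\tau$. The following example shows what $M_a$ is for.

\begin{example}
Let $q=4$. Both $31023$ and $30213$ can be received as $3023$. They have the
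same symbol counts and the same syndrome $6K+8$. However, $M_1(31023)=1$ and
$M_1(30213)=0$.
\end{example}

For $c\in\Z_{2Kn}$, $\bm s\in\Z_4^{q}$ and $\bm r\in\Z_2^{q-2}$, define
\[
\cC(n;c,\bm s,\bm r)=\left\{\bx\in\cR_n~:~
\begin{array}{ll}
F(\bx)\equiv c\pmod{2Kn},&\\
N_a(\bx)\equiv s_a\pmod 4&\text{for }a\in\Sigma_q,\\
M_a(\bx)\equiv r_a\pmod 2&\text{for }0<a<\tau
\end{array}\right\}.
\]

\begin{theorem}\label{thm:main}
Every nonempty $\cC(n;c,\bm s,\bm r)$ is a single-absorption correcting code.
For some $c$, $\bm s$ and $\bm r$, its size is at least $q^n/(8^qKn)$, so its
redundancy is at most
\[
\log_q(n)+\log_q\log_q(n)+O(1).
\]
\end{theorem}
\begin{IEEEproof}
The parameters split $\cR_n$ into at most $2Kn\cdot4^q\cdot2^{q-2}$ classes,
so the size bound follows from Lemma~\ref{lem:dense}.

Suppose that codewords $\bx$ and $\bx'$ yield the same $\by$ by absorptions at
positions $i$ and $j$, respectively, where $i\le j$. Both
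$N_a(\bx)-N_a(\by)$ and $N_a(\bx')-N_a(\by)$ lie in $\{-1,0,1,2\}$, so
$N_a(\bx)=N_a(\bx')$ for every $a$. Hence the two absorptions have the same
loss $d$.

We compare prefix sums. We have $S_k(\bx)=S_k(\by)$ for $k<i$ and
$S_k(\bx)=S_{k-1}(\by)+d$ for $k>i$, and likewise for $\bx'$ with $j$ in place
of $i$. Thus $e_k=S_k(\bx)-S_k(\bx')$ vanishes for $k\notin[i,j]$. If $i=j$,
the only remaining term is $e_i=w(x_i)-w(x'_i)$. If $i<j$, then writing
$S_k(\bx)=S_{k+1}(\bx)-w(x_{k+1})$ and $S_j(\bx')=S_{j-1}(\bx')+w(x'_j)$ gives
\begin{equation}\label{eq:e}
e_k=d-w(x_{k+1})\quad(i\le k<j),\qquad e_j=d-w(x'_j).
\end{equation}
All weights lie in $[0,K]$ and $-K<d\le K$, so $|e_k|<2K$ for every $k$. The
congruence on $F$ is therefore an equality:
\begin{equation}\label{eq:zero}
F(\bx)-F(\bx')=\sum_{k=1}^{n}e_k=0.
\end{equation}

\noindent\textbf{Case (1): $d\le0$ or $d=K$.} No two of the $e_k$ have
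opposite signs; this is trivial if $i=j$ and follows from \eqref{eq:e} if
$i<j$. By \eqref{eq:zero}, they all vanish. So $w(x_k)=w(x'_k)$ for all $k$,
and $\bx=\bx'$.

\smallskip
\noindent\textbf{Case (2): $0<d<K$.} By Observation~\ref{obs:loss}, each of
the two absorptions deletes a copy of the symbol $a=d$ that is adjacent to a
$\tau$, and $0<a<\tau$. Exchanging $\bx$ and $\bx'$ if necessary, write
\[
\bx=\bu\,a\,\bz\,\bv,\qquad \bx'=\bu\,\bz\,a\,\bv,
\]
where the displayed copies of $a$ are the deleted ones. By \eqref{eq:F} and
\eqref{eq:zero}, $a|\bz|-w(\bz)=0$. Lemma~\ref{lem:dense} now shows that $\bz$
contains no $\tau$.

Assume that $\bx\ne\bx'$. Then $\bz$ begins with $a^\ell b$ for some
$\ell\ge0$ and $b\ne a$. The deleted $a$ in $\bx$ is followed by
$z_1\ne\tau$, so $\bu$ must end with $\tau$. This $\tau$ is directly followed
by exactly $\ell+1$ copies of $a$ in $\bx$ and exactly $\ell$ copies in
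$\bx'$. Every other $\tau$ lies earlier in $\bu$ or in $\bv$, and is followed
by equally many copies of $a$ in both sequences. Hence
$M_a(\bx)=M_a(\bx')+1$, which contradicts the parity constraint.
\end{IEEEproof}

\begin{remark}
Up to reversing the positions, $F$ is the VT syndrome of $\bx$ plus $K-\tau$
times the VT syndrome of the indicator sequence of $\tau$. The basic code of
\cite{YE} stores these two syndromes separately and analyzes them in
\cite[Lemmas IV.3 and IV.4]{YE}. Here only one combination of them is stored,
and it is already short enough that no localization stage is needed.
\end{remark}

From now on, $\cC_n$ denotes a largest code $\cC(n;c,\bm s,\bm r)$.

\subsection{Codes correcting multiple errors}\label{sec:multiple}

As in \cite{YE}, we pass to $t$ errors by syndrome compression \cite{SGB} with
precoding \cite{SPCH}. Following the use of Linial's color reduction
\cite{Lin} by Li, Gabrys and Farnoud \cite{LGF}, we compress twice, starting
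from the sequence itself. No deletion-substitution code is then required.

Given $\cE\subseteq\Sigma_q^n$, call distinct $\bx,\bx'\in\cE$
\emph{neighbors} if $\cB_t(\bx)\cap\cB_t(\bx')\ne\emptyset$. A function on
$\cE$ is \emph{separating} if it takes different values on any two neighbors.

\begin{lemma}\label{lem:compress}
Suppose that every sequence in $\cE$ has at most $\Delta$ neighbors, where
$1\le\Delta\le n^{O(1)}$. Then there is a separating function $h$ whose values
are nonnegative integers of size $O((\Delta\log n)^2)$. If membership in $\cE$
can be tested in polynomial time, then $h$ can be computed in polynomial time.
\end{lemma}
\begin{IEEEproof}
We use Chebyshev's bound \cite[Theorem 414]{HW}: for an absolute constant
$\gamma>0$ and all $P\ge3$, the product of the primes below $P$ is at least
$2^{\gamma P}$.

Let $f:\cE\to[0,2^R-1]$ be separating. Let $p(\bx)$ be the least prime that
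does not divide the nonzero integer $\prod_{\bx'}(f(\bx)-f(\bx'))$, where
$\bx'$ runs over the neighbors of $\bx$. This integer has absolute value at
most $2^{\Delta R}$, so $p(\bx)=O(\Delta R)$. The map
\[
\bx\mapsto\bigl(p(\bx),\ f(\bx)\bmod p(\bx)\bigr)
\]
is again separating, since neighbors with the same prime have different
residues. Its values can be written as integers of size $O((\Delta R)^2)$.

Start with $f(\bx)$ equal to the integer with base-$q$ expansion $\bx$, for
which $R=O(n)$. One application of this step gives $R=O(\log n)$, and a second
gives $h$. Computing $h(\bx)$ involves only the neighbors of $\bx$ and their
neighbors. The neighbors of a sequence are listed by performing $t$
absorptions, undoing $t$ absorptions, and testing membership in $\cE$.
\end{IEEEproof}

\begin{theorem}\label{thm:multiple}
For fixed $t\ge2$, the code $\cC_n$ has a $t$-absorption correcting subcode
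with redundancy at most $(4t-1)\log_q(n)+3\log_q\log_q(n)+O(1)$.
\end{theorem}
\begin{IEEEproof}
Take $\cE=\cC_n$. If $\bx'$ is a neighbor of $\bx$, then some
$\by\in\cB_1(\bx')$ is reached from $\bx$ by performing $t$ absorptions and
undoing $t-1$. By Theorem~\ref{thm:main}, $\by$ determines $\bx'$. So
Lemma~\ref{lem:compress} applies with $\Delta=n^t(q^2n)^{t-1}$. A largest
subset of $\cC_n$ on which $h$ is constant is the required subcode.
\end{IEEEproof}

This recovers the bound of \cite[Theorem IV.17]{YE}. The smaller coefficient
$2t-1$ has recently been obtained for general substring edits \cite{Edits}.

\section{Optimality of the codes}\label{sec:opt}

Levenshtein's counting argument \cite{Lev} gives the redundancy lower bound of
\cite[Section V]{YE}. It shows that $\cC_n$ is optimal up to
$\log_q\log_q(n)+O(1)$ symbols.

\begin{theorem}
Every single-absorption correcting code $\cC\subseteq\Sigma_q^n$ has
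redundancy at least $\log_q(n)-O(1)$.
\end{theorem}
\begin{IEEEproof}
Let $Z(\bx)$ be the number of $k\in[1,\lfloor n/2\rfloor]$ with
$x_{2k-1}x_{2k}=01$. Merging such a pair deletes its $0$. These zeros lie in
different runs, so $|\cB_1(\bx)|\ge Z(\bx)$. For a uniformly random $\bx$, the
variable $Z$ is binomial with mean $\mu=\lfloor n/2\rfloor/q^2$ and variance
at most $\mu$. By Chebyshev's inequality, at most $4q^n/\mu$ sequences have
$Z<\mu/2$. The remaining codewords have disjoint balls of size at least
$\mu/2$ in $\Sigma_q^{n-1}$. Hence
$|\cC|\le4q^n/\mu+2q^{n-1}/\mu=O(q^n/n)$.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

Once the largest symbol is made heavy, an absorption either does not decrease
the weight or is a deletion beside a heavy symbol. This dichotomy reduces the
theorem of Ye and Elishco to the identity \eqref{eq:e} and one parity check.
The remaining term $\log_q\log_q(n)$ comes only from the size of $K$. We do
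not know whether an equally direct sign argument can attain the redundancy
$\log_q(n)+O(1)$ of \cite{SLZG} for all $q$.

\appendices
\section{Efficient encoders and decoders}

\subsection{Single-absorption correcting codes}

We encode directly into $\cC_n$ by Cover's enumerative method \cite{Cover}.

\begin{proposition}\label{prop:enc}
The parameters of $\cC_n$ can be found in polynomial time. Messages of
$\lfloor\log_q|\cC_n|\rfloor$ symbols can be encoded into $\cC_n$, and
recovered after one absorption, in polynomial time.
\end{proposition}
\begin{IEEEproof}
Read a sequence from left to right and record the following data about the
current prefix:
\begin{itemize}
\item the partial sum of $(n+1-k)w(x_k)$ modulo $2Kn$, each $N_a$ modulo $4$,
and each $M_a$ modulo $2$;
\item the length of its longest suffix without $\tau$, rejecting the prefix if
this length reaches $L$;
\item whether it ends with $\tau$, ends with $\tau a^\ell$ for some
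$a\ne\tau$ and $\ell\ge1$ (and for which $a$), or neither.
\end{itemize}
There are $O(n\log^2n)$ such states, and the next state depends only on the
current state, the position and the next symbol. So the sequences in $\cR_n$
correspond to the paths through a layered graph of polynomial size, and the
last state of a path determines $(c,\bm s,\bm r)$.

Counting paths forward gives the sizes of all the codes, and hence a largest
one. Counting paths backward from its final states gives the number of
codewords with any given prefix. From these numbers we compute, symbol by
symbol, the codeword of a given lexicographic rank, and conversely the rank of
a given codeword. The message is used as the rank.

The decoder tries the at most $q^2n$ ways of undoing an absorption and keeps
the result that lies in $\cC_n$. It is unique by Theorem~\ref{thm:main}.
\end{IEEEproof}

\subsection{Multiple-absorption correcting codes}

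We append a hash, then a hash of that hash protected by repetition, as in
\cite{BGZ}. The padding by zeros is from \cite{YE}.

\begin{proposition}
For fixed $t\ge2$, there is a $t$-absorption correcting code of length
$n+O(\log n)$ and redundancy $(4t-1)\log_q(n)+O(\log\log n)$ with
polynomial-time encoding and decoding.
\end{proposition}
\begin{IEEEproof}
Encode the message as $\bc\in\cC_n$. Let $\bu$ consist of $0^t$ followed by
the fixed-length $q$-ary expansion of $h(\bc)$, with $h$ as in the proof of
Theorem~\ref{thm:multiple}. Its length is
$m=(4t-2)\log_q(n)+O(\log\log n)$. Lemma~\ref{lem:compress}, applied to
$\Sigma_q^m$ with $\Delta=(q^2m^2)^t$, gives a separating function $h'$ whose
values can be written with a fixed number $O(\log m)$ of bits. Form $\bv$ by
repeating each bit of $h'(\bu)$ exactly $t+1$ times, and transmit
$\bc\bu\bv$. This has the stated redundancy.

Let $\by\in\cB_t(\bc\bu\bv)$. The symbols of $\by$ are the $\oplus$-sums of
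consecutive intervals of the transmitted sequence, and the $k$th interval lies
in $[k,k+t]$. Consider a block occupying positions $[A+1,A+\ell]$, where
$\ell>t$. The intervals that produce $\by_{[A+1,A+\ell-t]}$ lie inside this
block. They omit at most $t$ of its initial symbols, and none if $A=0$.
Consequently:
\begin{itemize}
\item $\by_{[1,n-t]}\in\cB_t(\bc)$;
\item $\by_{[n+1,n+m-t]}\in\cB_t(\bu)$, because the omitted initial symbols
are zeros and can be joined to the first interval;
\item a bit repeated in positions $[A+1,A+t+1]$ equals $1$ if and only if
$y_{A+1}\ne0$.
\end{itemize}
The decoder first reads $h'(\bu)$. It finds $\bu$ by undoing $t$ absorptions
of $\by_{[n+1,n+m-t]}$ in all ways and comparing values of $h'$. This reveals
$h(\bc)$, and the same search on $\by_{[1,n-t]}$, restricted to $\cC_n$, finds
$\bc$. Both searches have a unique answer since $h'$ and $h$ are separating.
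All steps take polynomial time by Lemma~\ref{lem:compress} and
Proposition~\ref{prop:enc}.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{YE}
Z.~Ye and O.~Elishco, ``Codes over absorption channels,'' arXiv:2302.09842,
2023.

\bibitem{NCQI}
T.~T. Nguyen, K.~Cai, T.~Q.~S. Quek, and K.~A. Schouhamer Immink, ``Efficient
constructions of non-binary codes over absorption channels,'' in \emph{Proc.
Int. Symp. Inf. Theory (ISIT)}, 2024, pp. 1718--1723.

\bibitem{SLZG}
Y.~Sun, Z.~Lu, Y.~Zhang, and G.~Ge, ``Asymptotically optimal codes for
$(t,s)$-burst error,'' arXiv:2403.11750, 2024.

\bibitem{YG}
Z.~Ye and G.~Ge, ``Substring edit correcting codes and optimal single
burst-deletion correcting codes,'' arXiv:2610.05696, 2026.

\bibitem{YSG}
Z.~Ye, Y.~Sun, and G.~Ge, ``Optimal $t$-burst edit correcting codes,''
arXiv:2612.19931, 2026.

\bibitem{GGRW}
R.~Gabrys, V.~Guruswami, J.~Ribeiro, and K.~Wu, ``Beyond single-deletion
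correcting codes: Substitutions and transpositions,'' arXiv:2112.09971, 2021.

\bibitem{Lev}
V.~I. Levenshtein, ``Binary codes capable of correcting deletions, insertions
and reversals,'' \emph{Soviet Physics Doklady}, vol.~10, no.~8, pp. 707--710,
1966.

\bibitem{SGB}
J.~Sima, R.~Gabrys, and J.~Bruck, ``Syndrome compression for optimal
redundancy codes,'' in \emph{Proc. Int. Symp. Inf. Theory (ISIT)}, 2020, pp.
751--756.

\bibitem{SPCH}
W.~Song, N.~Polyanskii, K.~Cai, and X.~He, ``Systematic codes correcting
multiple-deletion and multiple-substitution errors,'' \emph{IEEE Trans. Inf.
Theory}, vol.~68, no.~10, pp. 6402--6416, 2022.

\bibitem{Lin}
N.~Linial, ``Locality in distributed graph algorithms,'' \emph{SIAM J.
Comput.}, vol.~21, no.~1, pp. 193--201, 1992.

\bibitem{LGF}
Y.~Li, R.~Gabrys, and F.~Farnoud, ``Constructing low-redundancy codes via
distributed graph coloring,'' arXiv:2512.04197, 2025.

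\bibitem{HW}
G.~H. Hardy and E.~M. Wright, \emph{An Introduction to the Theory of Numbers},
6th~ed. Oxford University Press, 2008.

\bibitem{Edits}
``Explicit codes correcting $t$ edits with redundancy coefficient $2t-1$,''
arXiv:2612.29627, 2026.

\bibitem{Cover}
T.~M. Cover, ``Enumerative source encoding,'' \emph{IEEE Trans. Inf. Theory},
vol.~19, no.~1, pp. 73--77, 1973.

\bibitem{BGZ}
J.~Brakensiek, V.~Guruswami, and S.~Zbarsky, ``Efficient low-redundancy codes
for correcting multiple deletions,'' \emph{IEEE Trans. Inf. Theory}, vol.~64,
no.~5, pp. 3403--3410, 2018.

\end{thebibliography}

\end{document}
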